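\documentclass[10pt]{amsart}
\usepackage{amscd}
\usepackage{amssymb}
\title{Mixed Resolutions and Partitions of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fil}{\mathrm{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bi}{\boldsymbol{i}}
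\newcommand{\Mix}{\operatorname{Mix}_{\bU}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Cech}{\check{\mathrm{C}}}
\newcommand{\DK}{\mathsf{D}(\operatorname{\mathsf{Mod}} \K)}

\begin{document}

\begin{abstract}
We give short proofs of Yekutieli's two theorems on mixed resolutions
and simplicial sections. A mixed resolution is contracted locally by
one Euler vector field, and the barycentric coordinates act on it as a
partition of unity. Identities between multilinear operations are
checked on constant sections.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a field $\K$ of characteristic $0$, and a finite type $\K$-scheme
$X$ with an open covering $\bU = \{U_0, \ldots, U_m\}$. In \cite{Ye2}
Yekutieli introduced mixed resolutions and simplicial sections, and
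proved two theorems about them, on which his work on deformation
quantization \cite{Ye3} depends. Our purpose is to prove both theorems
by more elementary means.

A nonempty subset $S \subset \{0, \ldots, m\}$ determines an open set
$U_S := \bigcap_{j \in S} U_j$ and an algebraic simplex $\Delta^S$. A
{\em simplicial section} of a morphism $\pi : Z \to X$ is a family of
$X$-morphisms $\sigma_S : \Delta^S \times U_S \to Z$ that agree along
faces. A global section of the {\em mixed resolution} $\Mix(\cM)$ of a
quasi-coherent module $\cM$ is a family of the same shape. Its members
are differential forms on $\Delta^S \times U_S$ with values in
$\cP_X \otimes_{\cO_X} \cM$, where $\cP_X$ is the sheaf of principal
parts. The definitions are recalled in Section \ref{sec2}.

\begin{thm} \label{thmA}
Assume $X$ is smooth and separated, and the open sets $U_i$ are
affine. The following hold for every bounded below complex $\cM$ of
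quasi-coherent $\cO_X$-modules.
\begin{enumerate}
\item The functorial inclusion $\eta : \cM \to \Mix(\cM)$ is a
quasi-isomorphism.
\item The canonical morphism
$\Gamma(X, \Mix(\cM)) \to \RG(X, \Mix(\cM))$ is invertible in $\DK$.
\item Thus $\eta$ identifies $\RG(X, \cM)$ with
$\Gamma(X, \Mix(\cM))$ in $\DK$, functorially in $\cM$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 0.1]{Ye2}; we prove it as Theorem \ref{thm3}.

The original proof has three ingredients. The first is a completed
simplicial de Rham theorem, which rests on the simplicial homotopy
equivalence of Bousfield and Gugenheim \cite{BG} between polynomial
forms and cochains. The second is the vanishing of coherent cohomology
on affine formal schemes. The third is a formal Poincar\'e lemma in
\'etale coordinates. The other accounts of Thom--Sullivan resolutions
known to us, such as \cite{HS}, \cite[Appendix A]{VdB} and \cite{Fe},
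also rely on the simplicial de Rham theorem.

We dispense with the first two ingredients, and never integrate over a
simplex. Over an affine open subset of $U_i$, a single Euler homotopy
contracts the simplices to the vertex $i$ and the formal neighborhood
of the diagonal to the diagonal (Lemma \ref{lemEuler}). The identity
$\sum t_j = 1$ for the barycentric coordinates then takes us from
local to global (Lemma \ref{lemUnity}). The only theorem on cohomology
that we quote is that an affine covering computes the cohomology of a
quasi-coherent sheaf.

The second theorem ties the two notions together.

\begin{thm} \label{thmB}
Let $\cM_1, \ldots, \cM_r, \cN$ be quasi-coherent $\cO_X$-modules. A
simplicial section $\bs$ of a morphism of schemes $\pi : Z \to X$
transforms each continuous $\cO_Z$-multilinear sheaf morphism
\[ \phi : \prod_{j=1}^r
\pi^{\widehat{*}}(\cP_X \otimes_{\cO_X} \cM_j) \to
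\pi^{\widehat{*}}(\cP_X \otimes_{\cO_X} \cN) \]
into a $\K$-multilinear sheaf morphism
$\bs^*(\phi) : \prod_{j=1}^r \Mix(\cM_j) \to \Mix(\cN)$.
\end{thm}

This is \cite[Theorem 0.2]{Ye2}. The detailed version, which allows
differential forms on $Z$ and treats sums, compositions and
differentials, is Theorem \ref{thm4}. One clause of the detailed
version in \cite{Ye2} has to be amended; see Remark \ref{remLinear}.
The morphism $\bs^*(\phi)$ is Yekutieli's, namely base change along
each $\sigma_S$. What we simplify here is the verification. An
operation is determined by its values on sections of the $\cM_j$.
These sections are preserved by pullbacks and killed by the
differential, so each required identity takes one line, with no
calculation of signs.

Let us say where the ideas come from. The plan of the proof of Theorem
\ref{thmA} is that of Weil's proof of the de Rham theorem \cite{We},
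\cite[Section 8]{BT}. The use of barycentric coordinates as a
partition of unity goes back to Whitney \cite{Wh}, and Dupont
\cite{Du} combined them with contractions to vertices in his proof of
the simplicial de Rham theorem. The closest argument we know is that
of Baskov \cite{Ba}, who applies Weil's method to polynomial forms on
a simplicial complex. The Euler homotopy in the formal directions is
familiar from Fedosov's work \cite{Fd}. Our contribution is to observe
that these devices apply directly to the completed sheaves
$\Mix(\cM)$. For the application to quantization alone, Van den Bergh
\cite{VdB} has a different route, which avoids simplicial sections.

As a by-product we find that each term of $\Mix(\cM)$ is an exact
functor of $\cM$ (Proposition \ref{propExact}). This was left open in
\cite[Section 4]{Ye2}.

\section{Review of Complete Pullbacks}
\label{sec1}

This section fixes the language, which is that of
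\cite[Section 1]{Ye1}. Unadorned products, tensor products and
differential forms are over $\K$.

A {\em dir-inv sheaf} $\cF$ will mean a sheaf of $\K$-modules given as
a directed union of subsheaves, which we call its {\em pieces}. Each
piece $\cG$ has a descending filtration $\{\Fil^l \cG\}$, and the
inclusions between pieces are continuous. A multilinear morphism
$\phi : \prod_j \cF_j \to \cF$ is {\em continuous} if it sends any
product of pieces $\prod_j \cG_j$ into some piece $\cG$, in such a way
that each map $\prod_j \cG_j \to \cG / \Fil^l \cG$ factors through
$\prod_j \cG_j / \Fil^{l'} \cG_j$ for some $l'$.\footnote{That is,
$\phi$ is continuous on $\bigotimes_j \cF_j$. We read the
multilinear statements of \cite{Ye1, Ye2} in this way. Continuity only
at the origin of $\prod_j \cF_j$ would not determine the extensions to
completions that occur in those statements.}

The pieces of a tensor product or an inverse image, and their
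filtrations, are the images of the given ones. The pieces of a direct
sum are the finite sums of pieces. The {\em completion} of $\cF$ is
\[ \widehat{\cF} := \varinjlim_{\cG} \varprojlim_l \cG / \Fil^l \cG , \]
and its pieces are the images of the inverse limits. A continuous
multilinear morphism passes to these limits, so it induces one between
the completions. The symbols $\widehat{\otimes}$ and $f^{\widehat{*}}$
stand for $\otimes$ and $f^*$ followed by completion.

The sheaf $\cP_X$ is the completion of $\cO_{X \times X}$ along the
diagonal, whose ideal we denote by $\cI$. The two projections make it
an $\cO_X$-bimodule. If $\cM$ is a quasi-coherent $\cO_X$-module, the
letter $\cM'$ will always run over its coherent submodules. The pieces
of $\cP_X \otimes_{\cO_X} \cM$ are the sheaves
$\cP_X \otimes_{\cO_X} \cM'$, filtered $\cI$-adically. For any
$\K$-scheme $Y$ we write $\Omega_Y = \bigoplus_p \Omega^p_Y$, where
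each $\Omega^p_Y$ is a single piece with the zero filtration.

\begin{dfn}
For a morphism of schemes $f : Y \to X$ let
\[ \cE_Y(\cM) := \Omega_Y \, \widehat{\otimes}_{\cO_Y} \,
f^{\widehat{*}}(\cP_X \otimes_{\cO_X} \cM) . \]
A local section $v$ of $f^{-1} \cM$ gives a section
$1 \otimes 1 \otimes v$ of $\cE_Y(\cM)$. We denote it by $v$ too, and
call it a {\em constant section}.
\end{dfn}

The Grothendieck connection $\nabla$ makes $\cE_Y(\cM)$ into a DG
$\Omega_Y$-module. An $X$-morphism $\tau : Y' \to Y$ gives a pullback
$\tau^* : \tau^{-1} \cE_Y(\cM) \to \cE_{Y'}(\cM)$, which is a DG module
homomorphism, functorial in $\tau$. Both $\nabla$ and $\tau^*$ are
continuous, and for a form $\alpha$ and a constant section $v$ one has
\[ \nabla(\alpha v) = \dd(\alpha)\, v , \qquad
\tau^*(\alpha v) = \tau^*(\alpha)\, v . \]

When $Y$ is of finite type all this is ordinary adic completion. The
preimage of the diagonal in the noetherian scheme $Y \times X$ is the
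graph of $f$, and completion along it is exact on coherent sheaves. So
$\cE_Y(\cM)$ is the union of the completions of the sheaves
$\Omega_Y \boxtimes \cM'$ along the graph. These are its pieces; their
filtrations consist of $\Omega_Y$-submodules and have zero
intersection. Explicitly, if an affine open set $\Spec B \subset Y$
maps into an affine open set $W = \Spec C \subset X$, and
$I := \operatorname{Ker}(C \otimes C \to C)$, then
\begin{equation} \label{eqnAffine}
\Gamma \bigl( \Spec B, \cE_Y(\cM) \bigr) =
\varinjlim_{\cM'} \varprojlim_l \,
\bigl( \Omega_B \otimes \Gamma(W, \cM') \bigr) / I^l ,
\end{equation}
and $\nabla$ is induced by $\dd \otimes 1$. In particular
$\cE_X(\cM) = \Omega_X \otimes_{\cO_X} \cP_X \otimes_{\cO_X} \cM$.

\section{Compatible Families}
\label{sec2}

From now on $S$ and $T$ denote nonempty subsets of
$[m] := \{0, \ldots, m\}$. For an open set $V \subset X$ we write
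$V_S := V \cap U_S$. Let
\[ \Delta^S := \Spec \K[t_j : j \in S] \big/
\bigl( \textstyle\sum_{j \in S} t_j - 1 \bigr) . \]
If $S \subset T$, then $\Delta^S$ is the face of $\Delta^T$ on which
$t_j = 0$ for all $j \in T - S$.

\begin{dfn}
Let $F$ be a contravariant functor from finite type $X$-schemes to
sets. A {\em compatible family} for $F$ over $V$ is a collection of
elements $u_S \in F(\Delta^S \times V_S)$, such that $u_S$ and $u_T$
have the same restriction to $\Delta^S \times V_T$ whenever
$S \subset T$.
\end{dfn}

\begin{dfn} \label{dfnMix}
\begin{enumerate}
\item A {\em simplicial section} of $\pi : Z \to X$ is a compatible
family $\bs = (\sigma_S)$ over $X$ for the functor $\Hom_X(-, Z)$.
\item The {\em mixed resolution} $\Mix(\cM)$ is the graded sheaf whose
sections over $V$ are the compatible families for
$Y \mapsto \Gamma(Y, \cE_Y(\cM))$. Its differential
$\dd_{\mathrm{mix}}$ applies $\nabla$ to each member of a family.
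\item The functor $Y \mapsto \Gamma(Y, \Omega_Y)$ gives in the same
way a sheaf of DG algebras $\cA_{\bU}$, over which $\Mix(\cM)$ is a DG
module.
\end{enumerate}
\end{dfn}

Constant sections provide the inclusion $\eta : \cM \to \Mix(\cM)$. If
$\cM$ is a complex, then $\Mix(\cM)$ means the total complex, with
differential $\dd_{\mathrm{mix}} + (-1)^q \dd_{\cM}$ on
$\Mix^q(\cM^p)$.

\begin{rem}
These are the objects of \cite[Definitions 4.9 and 5.1]{Ye2}. A family
there has a member $u_{\bi}$ on $\Delta^{[l]} \times V_S$ for every
order preserving map $\bi : [l] \to [m]$, where $S$ is the image of
$\bi$, and compatibility is imposed for all order preserving maps
$\alpha : [l'] \to [l]$. This forces $u_{\bi}$ to be the pullback of
$u_S$ along the linear map $\Delta^{[l]} \to \Delta^S$ defined by
$\bi$. Conversely, the pullbacks of a compatible family $(u_S)$
satisfy all the conditions, because
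$\Delta^{[l']} \to \Delta^{[l]} \to \Delta^S$ factors through the face
spanned by the image of $\bi \circ \alpha$.

As for the coefficients, by (\ref{eqnAffine}) the direct image of
$\cE_{\Delta^S \times X}(\cM)$ on $X$ is
$\Omega(\Delta^S) \, \widehat{\otimes} \, \cE_X(\cM)$, with the tensor
product differential. This is the complex used in \cite{Ye2}.
\end{rem}

For a sheaf $\cG$ on $X$ let $\Cech(\bU, \cG)$ be the complex of
global alternating \v{C}ech cochains, with coboundary $\delta$. For a
complex $\cG$ we take the total complex.

\begin{lem} \label{lemUnity}
Let $\cM$ be a quasi-coherent module and $\cG := \Mix^q(\cM)$. Then
the sequence
\[ 0 \to \Gamma(X, \cG) \xrightarrow{\delta} \Cech^0(\bU, \cG)
\xrightarrow{\delta} \cdots \xrightarrow{\delta}
\Cech^m(\bU, \cG) \to 0 \]
is exact.
\end{lem}

\begin{proof}
Given $u \in \Gamma(V \cap U_j, \cG)$, define
$t_j \cdot u \in \Gamma(V, \cG)$ by
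\[ (t_j \cdot u)_S := \begin{cases}
t_j u_S & \text{if } j \in S , \\
0 & \text{if } j \notin S . \end{cases} \]
This makes sense because $(V \cap U_j)_S = V_S$ when $j \in S$. The
family is compatible: for $S \subset T$ the only case to check is
$j \in T - S$, and then $t_j$ vanishes on $\Delta^S$. The maps
$u \mapsto t_j \cdot u$ commute with shrinking $V$, and
$\sum_j t_j \cdot (u|_{V \cap U_j}) = u$ for $u \in \Gamma(V, \cG)$.

Regard $\Gamma(X, \cG)$ as the cochains of degree $-1$, and put
\[ (Hc)_{i_0 \ldots i_{p-1}} :=
\sum_j t_j \cdot c_{j i_0 \ldots i_{p-1}} . \]
Omitting restrictions from the notation, we get
\[ (H \delta c)_{i_0 \ldots i_p} = \sum_j t_j \cdot
\Bigl( c_{i_0 \ldots i_p} - \sum_{a=0}^p (-1)^a
c_{j i_0 \ldots \widehat{i_a} \ldots i_p} \Bigr)
= (c - \delta H c)_{i_0 \ldots i_p} . \qedhere \]
\end{proof}

\section{Mixed Resolutions}
\label{sec3}

Throughout this section $X$ is smooth and separated, and the open sets
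$U_i$ are affine. Hence $V_S$ is affine whenever $V$ is.

\begin{lem} \label{lemEuler}
Let $V$ be an affine open subset of some $U_i$, and let $\cM$ be a
complex of quasi-coherent $\cO_X$-modules. Then
\[ \eta : \Gamma(V, \cM) \to \Gamma \bigl( V, \Mix(\cM) \bigr) \]
is a homotopy equivalence.
\end{lem}

\begin{proof}
Suppose first that $\cM$ is a single module.

\medskip \noindent
Step 1. Since $V_S = V_{S \cup \{i\}}$, the member $u_S$ of a
compatible family over $V$ is the restriction of $u_{S \cup \{i\}}$.
Conversely, this rule extends any compatible family indexed by the
sets containing $i$ to one indexed by all sets. So we may assume that
all index sets contain $i$. Eliminating $t_i$ we have
$\Delta^S = \Spec \K[t_j : j \in S - \{i\}]$, and restriction to a
face sets some of the variables to $0$.

\medskip \noindent
Step 2. Write $V = \Spec C$, and view $C \otimes C$ as a $C$-algebra
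through the second factor. Let $I$ be the ideal of the diagonal and
$L := I / I^2$. Smoothness implies that $L$ is projective and that
$\Sym_C L \cong \bigoplus_a I^a / I^{a+1}$
\cite[16.10.1 and 17.12.4]{EGA}. Choose a $C$-linear splitting
$L \to I$. It extends to a $C$-algebra homomorphism
\[ R := \Sym_C L \to C \otimes C , \]
which induces isomorphisms $R / L^l R \cong (C \otimes C) / I^l$.
Taking de Rham complexes relative to $C$ we obtain a DG algebra
homomorphism $\Omega_{R/C} \to \Omega_C \otimes C$. The induced maps
\[ \Omega_{R/C} / L^l \Omega_{R/C} \to (\Omega_C \otimes C) / I^l \]
are bijective. Indeed, for $l = 1$ this is the exterior algebra of the
isomorphism $L \cong \Omega^1_C$. The general case follows because both
sides are finitely generated projective modules over $R / L^l R$, in
which $L$ generates a nilpotent ideal.

Let $D_S := \Omega(\Delta^S) \otimes \Omega_{R/C}$, the de Rham complex
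of $R[t_j : j \in S - \{i\}]$ relative to $C$. The module
$(\Omega_C \otimes C) / I^l$ is supported on the diagonal, so
localizing its second factor to $V_T$ localizes the first factor too.
Therefore (\ref{eqnAffine}) becomes
\begin{equation} \label{eqnLinear}
\Gamma \bigl( \Delta^S \times V_T, \cE_{\Delta^S \times V_T}(\cM) \bigr)
\cong \varinjlim_{\cM'} \varprojlim_l \,
(D_S / L^l D_S) \otimes_C \Gamma(V_T, \cM') .
\end{equation}
These isomorphisms all come from the one homomorphism
$R \to C \otimes C$. So they respect the differentials and the
restrictions in $S$ and $T$, and are functorial in $\cM$.

\medskip \noindent
Step 3. The $C$-algebra $D_S$ is generated by the elements $x$ and
$\dd x$, where $x \in L$ or $x = t_j$ with $j \in S - \{i\}$. Give all
these generators weight $1$. Let $\iota$ be contraction with the Euler
vector field, i.e.\ the $C$-linear derivation of degree $-1$ with
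$\iota(x) = 0$ and $\iota(\dd x) = x$. The derivation
$\dd \iota + \iota \dd$ fixes the generators, so it is multiplication
by $w$ in weight $w$. Put $h := \iota / w$ in weight $w > 0$, and
$h := 0$ in weight $0$. Then
\begin{equation} \label{eqnHomotopy}
\dd h + h \dd = 1 - e ,
\end{equation}
where $e$ is the projection onto the weight $0$ part $C$.

The operators $h$ and $e$ are $C$-linear, preserve the ideals
$L^l D_S$, and commute with the face restrictions $D_T \to D_S$. Hence
they act on the modules (\ref{eqnLinear}) and on compatible families,
and (\ref{eqnHomotopy}) holds on $\Gamma(V, \Mix(\cM))$. The image of
$e$ there consists of the compatible families with
$u_S \in \Gamma(V_S, \cM)$. Such a family is the same as its member
$u_{\{i\}} \in \Gamma(V, \cM)$. So $\eta$ is an isomorphism onto the
image of $e$, and the lemma holds for a module.

Finally, $h$ and $e$ are functorial in $\cM$. Having degree $-1$, the
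operator $h$ anticommutes with $(-1)^q \dd_{\cM}$. So
(\ref{eqnHomotopy}) remains true for the total differential when $\cM$
is a complex.
\end{proof}

\begin{thm} \label{thm3}
The following hold for every bounded below complex $\cM$ of
quasi-coherent $\cO_X$-modules.
\begin{enumerate}
\item The functorial inclusion $\eta : \cM \to \Mix(\cM)$ is a
quasi-isomorphism.
\item The canonical morphism
$\Gamma(X, \Mix(\cM)) \to \RG(X, \Mix(\cM))$ is invertible in $\DK$.
\item Thus $\eta$ identifies $\RG(X, \cM)$ with
$\Gamma(X, \Mix(\cM))$ in $\DK$, functorially in $\cM$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The open sets $V$ of Lemma \ref{lemEuler} form a basis of the
topology.

\medskip \noindent
(2) For any bounded below complex of sheaves $\cG$, the complex
$\Cech(\bU, \cG)$ consists of the global sections of a functorial
resolution of $\cG$ \cite[Lemma III.4.2]{Ha}. So the canonical
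morphism factors as the bottom row of a commutative diagram
\[ \begin{CD}
@. \Cech(\bU, \cM) @>{c}>> \RG(X, \cM) \\
@. @V{b}VV @VV{\RG(X, \eta)}V \\
\Gamma(X, \Mix(\cM)) @>{a}>> \Cech(\bU, \Mix(\cM)) @>{c'}>>
\RG(X, \Mix(\cM)) .
\end{CD} \]
Only finitely many \v{C}ech degrees occur. Hence $a$ is a
quasi-isomorphism by Lemma \ref{lemUnity}, and $b$ is one by Lemma
\ref{lemEuler} applied to the sets $V = U_S$. On a noetherian
separated scheme an affine covering computes the cohomology of a
quasi-coherent module \cite[Theorem III.4.5]{Ha}. By truncation the
same is true for bounded below complexes, so $c$ is invertible. By
part (1) so is $\RG(X, \eta)$. Therefore $c'$ and $c' \circ a$ are
invertible.

\medskip \noindent
(3) The identification is $(c' \circ a)^{-1} \circ \RG(X, \eta)$.
\end{proof}

The next result is not needed for either theorem.

\begin{prop} \label{propExact}
For every $q$ the functor $\cM \mapsto \Mix^q(\cM)$ is exact on
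quasi-coherent $\cO_X$-modules.
\end{prop}

\begin{proof}
It suffices to treat sections over $V$, in the notation of the proof
of Lemma \ref{lemEuler}. Let $D^+_S \subset D_S$ be the
$\Omega_{R/C}$-span of the monomials in the $t_j$ and $\dd t_j$ that
involve every index $j \in S - \{i\}$. Then
$D_T = \bigoplus_{i \in S \subset T} D^+_S$, and restriction to a face
is projection onto a partial sum. So a compatible family amounts to a
free choice, for each $S$, of the $D^+_S$-component of $u_S$.

Let $D^+_{S,a} \subset D^+_S$ be the part corresponding to the summand
$\Sym^a_C L \otimes_C \bigwedge_C L$ of $\Omega_{R/C}$. Tensoring with
the finitely presented module $\Gamma(V, \cM')$ commutes with
products, so (\ref{eqnLinear}) gives
\[ \Gamma \bigl( V, \Mix(\cM) \bigr) \cong
\Bigl( \bigoplus_{S \ni i} \prod_{a \geq 0}
D^+_{S,a} \otimes_C \Gamma(V_S, \cO_X) \Bigr)
\otimes_C \Gamma(V, \cM) . \]
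The module in parentheses is flat, since over a noetherian ring a
product of flat modules is flat.
\end{proof}

\section{Simplicial Sections}
\label{sec4}

Here $X$ is again any finite type $\K$-scheme, and the $U_i$ need not
be affine. The modules $\cM_1, \ldots, \cM_r, \cN$ are quasi-coherent.

By an {\em operation} on an $X$-scheme $f : Y \to X$ we mean a
homogeneous continuous $\Omega_Y$-multilinear sheaf morphism
\[ \phi : \prod_{j=1}^r \cE_Y(\cM_j) \to \cE_Y(\cN) , \]
the Koszul sign rule being understood. Composites of operations, and
sums of operations of equal degree, are operations. If $\phi$ has
degree $k$, then
\[ [\nabla, \phi] := \nabla \circ \phi - (-1)^k \phi \circ \nabla , \]
with $\nabla$ acting on the arguments by the Leibniz rule, is also an
operation. Indeed it is continuous, and it is the coboundary of $\phi$
in the complex of $\Omega_Y$-linear homomorphisms from the tensor
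product over $\Omega_Y$ of the $\cE_Y(\cM_j)$ to $\cE_Y(\cN)$.

We write $\bv = (v_1, \ldots, v_r)$ for a sequence of constant
sections. An operation $\phi_0$ on $X$ gives, by extension of scalars
and completion, an operation $f^{\widehat{*}}(\phi_0)$ on $Y$, whose
value on $\bv$ is $f^*(\phi_0(\bv))$. Letting these act on the members
of compatible families we get a morphism $\Mix(\phi_0)$ between mixed
resolutions. In \cite{Ye2} it is called
$\widehat{\tilde{\mathrm{N}}} \mathrm{C}(\bU, \phi_0)$.

\begin{thm} \label{thm4}
A simplicial section $\bs$ of an arbitrary morphism of schemes
$\pi : Z \to X$ transforms each operation $\phi$ of degree $k$ on $Z$
into an $\cA_{\bU}$-multilinear sheaf morphism
\[ \bs^*(\phi) : \prod_{j=1}^r \Mix(\cM_j) \to \Mix(\cN) \]
of degree $k$, in such a way that:
\begin{enumerate}
\item[\textup{(i)}] $\bs^*$ preserves sums and compositions.
\item[\textup{(ii)}]
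$\bs^*(\pi^{\widehat{*}}(\phi_0)) = \Mix(\phi_0)$ for every operation
$\phi_0$ on $X$.
\item[\textup{(iii)}]
$[\dd_{\mathrm{mix}}, \bs^*(\phi)] = \bs^*([\nabla, \phi])$.
\item[\textup{(iv)}] If $\phi$ is $\cE_Z(\cO_X)$-multilinear, then
$\bs^*(\phi)$ is $\Mix(\cO_X)$-multilinear.
\end{enumerate}
\end{thm}

The proof rests on the following lemma.

\begin{lem} \label{lemConstant}
Let $f : Y \to X$ be of finite type, and let $\tau : Y \to Z$ be an
$X$-morphism.
\begin{enumerate}
\item A homogeneous continuous $\tau^{-1} \Omega_Z$-multilinear
morphism
\[ \chi : \prod\nolimits_j \tau^{-1} \cE_Z(\cM_j) \to \cE_Y(\cN) \]
is determined by its values on constant sections. In particular
\textup{(}take $Z = Y$\textup{)} so is an operation on $Y$.
\item For each operation $\phi$ on $Z$ there is a unique operation
$\phi_\tau$ on $Y$ with $\phi_\tau(\bv) = \tau^*(\phi(\bv))$ for all
$\bv$. It satisfies $\phi_\tau \circ \tau^* = \tau^* \circ \phi$.
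\end{enumerate}
\end{lem}

\begin{proof}
(1) The maps
$\cO_X \otimes \cM' \to (\cP_X / \cI^l) \otimes_{\cO_X} \cM'$ are
surjective, and a filtered sheaf surjects onto each filtration
quotient of its completion. Hence a germ in a piece of $\cE_Z(\cM_j)$
is congruent, modulo any given step of the filtration, to a finite sum
of germs $\alpha v$ in that piece, with $\alpha$ a form and $v$
constant.

Suppose $\chi$ vanishes on constant sections. Fix pieces of the
arguments, and let $\cG$ be a piece of $\cE_Y(\cN)$ into which $\chi$
maps them continuously. By multilinearity $\chi$ vanishes on the
finite sums above. By continuity it then takes the fixed pieces into
$\bigcap_l \Fil^l \cG = 0$.

\medskip \noindent
(2) The composite
\[ \prod\nolimits_j f^{-1}(\cP_X \otimes_{\cO_X} \cM_j) \to
\prod\nolimits_j \tau^{-1} \cE_Z(\cM_j)
\xrightarrow{\tau^* \circ \phi} \cE_Y(\cN) \]
is continuous and $f^{-1} \cO_X$-multilinear. Extend it
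$\Omega_Y$-multilinearly to the sheaves
$\Omega_Y \otimes_{\cO_Y} f^*(\cP_X \otimes_{\cO_X} \cM_j)$. The
extension is continuous, because the pieces of $\cE_Y(\cN)$ are
filtered by $\Omega_Y$-submodules. By (\ref{eqnAffine}) its completion
is an operation $\phi_\tau$ on $Y$, and this has the required values.
Uniqueness and the last formula follow from part (1).
\end{proof}

\begin{proof}[Proof of the theorem]
For compatible families $u^1, \ldots, u^r$ over $V$ put
\[ \bs^*(\phi)(u^1, \ldots, u^r)_S :=
\phi_{\sigma_S}(u^1_S, \ldots, u^r_S) . \]
To see that this family is compatible, let $\tau : Y \to Z$ be as in
the lemma, and let $\rho : Y' \to Y$ be a morphism of finite type
$X$-schemes. The operations $(\phi_\tau)_\rho$ and
$\phi_{\tau \circ \rho}$ agree on constant sections, so they are equal,
and therefore
\[ \rho^* \circ \phi_\tau = \phi_{\tau \circ \rho} \circ \rho^* . \]
In other words $(\tau, u) \mapsto \phi_\tau(u)$ is a morphism of
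functors of $Y$
\[ \Hom_X(Y, Z) \times \prod\nolimits_j \Gamma(Y, \cE_Y(\cM_j)) \to
\Gamma(Y, \cE_Y(\cN)) . \]
A morphism of functors preserves compatible families, so
$\bs^*(\phi)$ is well defined. It is an $\cA_{\bU}$-multilinear sheaf
morphism of degree $k$, because each $\phi_{\sigma_S}$ is an operation
of degree $k$.

Each of (i)--(iv) follows from an equality of operations on
$Y := \Delta^S \times U_S$, with $\tau := \sigma_S$. By Lemma
\ref{lemConstant}(1) we only have to test it on constant sections.

\medskip \noindent
(i) Sums are clear. For a composite
$\phi \circ (\psi_1 \times \cdots \times \psi_r)$ we have
$(\psi_j)_\tau(\bv_j) = \tau^* \psi_j(\bv_j)$, and
\[ \phi_\tau \bigl( \tau^* \psi_1(\bv_1), \ldots,
\tau^* \psi_r(\bv_r) \bigr) =
\tau^* \phi \bigl( \psi_1(\bv_1), \ldots, \psi_r(\bv_r) \bigr) . \]

\noindent
(ii) If $\phi = \pi^{\widehat{*}}(\phi_0)$, then
$\phi_\tau(\bv) = \tau^* \pi^* \phi_0(\bv) = f^* \phi_0(\bv)$.

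\medskip \noindent
(iii) Since $\nabla$ kills constant sections,
\[ [\nabla, \phi_\tau](\bv) = \nabla \tau^* \phi(\bv) =
\tau^* \nabla \phi(\bv) = [\nabla, \phi]_\tau(\bv) . \]

\noindent
(iv) Both sides of the identity
$\phi_\tau(\ldots, a u_j, \ldots) = \pm a\, \phi_\tau(\ldots, u_j, \ldots)$,
where $a \in \cE_Y(\cO_X)$, are operations in $(a, u_1, \ldots, u_r)$.
On constant sections it is the pullback by $\tau$ of the same identity
for $\phi$.
\end{proof}

Theorem \ref{thmB} follows, since the morphism $\phi$ given there
becomes an operation of degree $0$ on $Z$ after
$\Omega_Z$-multilinear extension and completion.

\begin{rem} \label{remLinear}
In \cite[Theorem 5.2]{Ye2} the morphism $\bs^*(\phi)$ is said to be
$\Mix(\cO_X)$-multilinear for every operation $\phi$. This is
incompatible with property (ii). Take $Z = X = \Spec \K[x]$ and
$\bU = \{X\}$, so that $\Mix(\cO_X) = \cE_X(\cO_X)$. Let $\phi$ be the
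operation induced by $1 \otimes \frac{\dd}{\dd x}$ on
$\Omega_X \otimes \cO_X$. Property (ii) forces $\bs^*(\phi) = \phi$.
But $\phi(1) = 0$ and $\phi(1 \otimes x) = 1$, so $\phi$ is not
$\Mix(\cO_X)$-linear. This is why Theorem \ref{thm4} asserts
$\cA_{\bU}$-multilinearity in general, and
$\Mix(\cO_X)$-multilinearity under the hypothesis of (iv). Theorem
\ref{thmB} and properties (i)--(iii) are as in \cite{Ye2}.
\end{rem}

\end{document}
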